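\documentclass[10pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\calX}{\mathcal X}
\newcommand{\calU}{\mathcal U}
\newcommand{\calR}{\mathcal R}
\newcommand{\calG}{\mathcal G}

\title[Generic well-posedness for the BGK equation in a slab]{Generic global well-posedness for the BGK equation with physical collision frequency in a slab}
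\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Bhatnagar--Gross--Krook equation whose collision frequency is the local density, in one space dimension and three velocity dimensions, with periodic or inflow boundary conditions. The problem is supercritical at low temperature, and its large-data theory has so far been an existence theory for renormalized solutions. We prove that, among all data of finite mass, energy and entropy, those which launch a global strong solution are dense. In the periodic case these solutions can be taken $C^\infty$. We also prove global existence, uniqueness and continuous dependence for a dense $G_\delta$ set of data. For generic bounded data, the solution stays bounded on finite time intervals, keeps a positive temperature, and solves the equation without renormalization. There is no restriction on the size of the data, and no force is added. The proof adds to the datum a family of fast particles of arbitrarily small total energy. Brouwer's theorem aims them at the coldest regions of the perturbed solution itself, and the $H$-theorem then yields a subcritical Morrey bound on the quotient of density and temperature. Regularity for every smooth datum remains open.
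\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The BGK equation in a slab}

In the model of Bhatnagar, Gross and Krook \cite{BGK54}, a particle flies freely until it collides, and then draws a new velocity from the local Maxwellian. For a gas of Maxwell molecules, the collision rate is the local density. We are concerned with the uniqueness and regularity of large plane flows of this gas:
\begin{equation}\label{eq:bgk}
\p_tf+v_1\p_xf=\one_I(x)\,\rho\,(M[f]-f),\qquad f|_{t=0}=f_0,\qquad (x,v)\in\Omega\times\R^3.
\end{equation}
Here $v=(v_1,\ov v)$ with $\ov v\in\R^2$, and
\[
(\rho,\rho u,3\rho\theta)=\int_{\R^3}(1,v,|v-u|^2)f\dd v,\qquad
M[f]=\frac{\rho}{(2\pi\theta)^{3/2}}e^{-|v-u|^2/2\theta},
\]
with $M[f]=0$ where $\rho=0$. We treat two settings together.
\begin{enumerate}[leftmargin=4em]
\item[\textbf{(Per)}] The periodic slab: $\Omega=I=\R/\mathbb Z$.
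\item[\textbf{(In)}] The slab with inflow: $\Omega=\R$ and $I=(-\frac12,\frac12)$. Particles move freely outside $I$, so the incoming distributions $g_l,g_r$ can be stored in the initial datum:
\[
f_0(-\tfrac12-tv_1,v)=g_l(t,v)\quad(v_1>0),\qquad f_0(\tfrac12-tv_1,v)=g_r(t,v)\quad(v_1<0).
\]
This identifies $\mathrm dx\dd v$ with the flux measure $|v_1|\dd t\dd v$.
\end{enumerate}
In both cases a datum is a function on
\[
\Sigma:=\{(x,v):x+tv_1\in I\text{ for some }t\ge0\},
\]
extended by zero. Under \textbf{(In)} it consists of the initial state and the inflow.

\subsection{The physical collision frequency and the cold regime}

On the line, the equation is invariant under
\[
f\mapsto\lambda f(\lambda t,\lambda x,v)\qquad\text{and}\qquad f\mapsto f(\kappa^3t,\kappa^2x,v/\kappa).
\]
The first map preserves mass and energy. The second multiplies the mass by $\kappa$ and the temperature by $\kappa^2$. Combining them, one can reproduce a given flow on arbitrarily small scales with arbitrarily small mass, energy and entropy. The physical bounds are therefore supercritical. A layer of mass $m$ is strongly collisional when its temperature is below $m^2$, and these bounds do not exclude a collapse through a sequence of colder and lighter layers.

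\subsection{Previous results and the well-posedness problem}

For a constant collision frequency, global existence is due to Perthame \cite{Per89}. Weighted $L^\infty$ bounds and uniqueness were obtained by Perthame and Pulvirenti \cite{PP93} and Mischler \cite{Mis96}. For the frequency $\rho$, well-posedness is known near equilibrium \cite{Yun10}, for large amplitudes with small relative entropy \cite{BKLY}, and near vacuum \cite{PY26}. The absence of a general existence and uniqueness theory is pointed out in \cite{BP23,EMY}.

Our starting point is the paper of Choi and Song \cite{CS26}. They construct global renormalized solutions in a slab, with inflow or Maxwell reflection, for all data of finite mass, energy and entropy, and they leave uniqueness open. The introduction of \cite{PY26} also reports an existence theorem of Yun for renormalized solutions, which we have not seen. We know of no earlier result on global uniqueness or regularity for \eqref{eq:bgk} that reaches every neighbourhood in the space of data.

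For the planar Boltzmann equation, the interaction estimates of Bony and Cercignani \cite{Bon87,Cer92} led to large strong solutions for kernels that vanish at small relative speed \cite{BCP06,Wyn23}. Zhu \cite{Zhu26} has recently proved global well-posedness for hard spheres. He observes that the velocity scaling above obstructs his argument for kernels $|v-v_*|^\gamma$ with $\gamma<1$. Equation \eqref{eq:bgk} has the scaling of $\gamma=0$. In three dimensions, nonuniqueness for certain finite-entropy data of the hard-sphere equation is reported in \cite{OAI26}. This is one reason to ask about generic data in the finite-entropy class.

It is known in fluid mechanics that weak--strong stability and a dense set of regular data imply generic uniqueness; see \cite{LMP,Gal26}. Density is usually supplied by a regularity theorem for all smooth data, or else assumed. For the three-dimensional Navier--Stokes equations, Fursikov \cite{Fur80} obtained generic strong solvability by varying an external force. Our main task is to prove density for a supercritical equation by varying the data alone.

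\subsection{Main results}

Let $\la v\ra^2=1+|v|^2$, and let $L^1_2$ be the space with norm $\|h\|:=\iint_{\Omega\times\R^3}\la v\ra^2|h|\dd x\dd v$. We use the space of data
\[
\calX:=\Big\{f_0\ge0\text{ on }\Sigma:\ \|f_0\|+\iint f_0|\log f_0|\dd x\dd v<\infty\Big\},
\]
with the metric
\[
d(f_0,g_0):=\|f_0-g_0\|+\|f_0\log f_0-g_0\log g_0\|_{L^1}.
\]
Under \textbf{(In)} this is exactly the class of data in \cite{CS26}. We denote by $\calX^\infty$ the set of bounded $f_0\in\calX$ that tend to zero at infinity, with the metric $d_\infty(f_0,g_0):=d(f_0,g_0)+\|f_0-g_0\|_{L^\infty}$. Both spaces are complete.

\begin{definition}\label{def:sol}
A measurable $f\ge0$ is a \emph{solution} of \eqref{eq:bgk} on a time interval if the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\|f(t)\|\le\|f_0\|$ for every $t$.
\item For almost every $(x,v)$, the function $t\mapsto f(t,x+tv_1,v)$ is locally absolutely continuous, starts from $f_0(x,v)$, and satisfies \eqref{eq:bgk}.
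\end{enumerate}
It is a \emph{strong solution} if $\rho$, $1/\rho$, $|u|$, $\theta$ and $1/\theta$ are bounded on $[0,T]\times I$ for every $T$ in the interval.
\end{definition}

Condition (ii) is the mild form of the renormalized equation \cite{DL89}. In particular, the inflow solutions of \cite{CS26}, continued by free flight outside $I$, are solutions in this sense, by the Green formula and balance laws of \cite[Theorem 1.1]{CS26}; see also Appendix B there.

\begin{theorem}\label{thm:dense}
Assume \textbf{(Per)} or \textbf{(In)}. The data for which \eqref{eq:bgk} has a strong solution on $[0,\infty)$ are dense in $\calX$ and in $\calX^\infty$. Such a datum has no other solution. Under \textbf{(Per)}, the data whose global strong solution is of class $C^\infty$ are dense in $\calX$.
\end{theorem}

\begin{theorem}\label{thm:generic}
Assume \textbf{(Per)} or \textbf{(In)}. There are dense $G_\delta$ sets $\calG\subset\calX$ and $\calG^\infty\subset\calX^\infty$ such that the following hold for $f_0\in\calG\cup\calG^\infty$.
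\begin{enumerate}[label=(\roman*)]
\item Problem \eqref{eq:bgk} has exactly one global solution $f$. It belongs to $C([0,\infty);L^1_2)$ and conserves the total mass, momentum and energy in $\Omega$.
\item If $f^m$ are global solutions and $\|f^m_0-f_0\|\to0$, then $\sup_{t\le T}\|f^m(t)-f(t)\|\to0$ for every $T$.
\item If $f_0\in\calG^\infty$, then for every $T$ there is $K$ such that
\[
f\le K,\qquad\rho\ge1/K,\qquad\theta\ge1/K\qquad\text{for }(t,x)\in[0,T]\times I.
\]
Moreover $\rho\in L^2((0,T)\times I)$. Thus the gain and loss terms are integrable, and \eqref{eq:bgk} holds in distributions without renormalization.
\end{enumerate}
\end{theorem}

In particular, the inflow solution of Choi and Song is unique for generic data.

Both theorems rest on a quantitative statement. Put $\mu=e^{-|v|^2}$ under \textbf{(Per)} and $\mu=e^{-|v|^2-|x|}$ under \textbf{(In)}. We call $f_0$ \emph{tame} if $c\mu\le f_0\le C\mu$ on $\Sigma$ for some $c,C>0$.

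\begin{theorem}\label{thm:quant}
Let $f_0$ be tame.
\begin{enumerate}[label=(\roman*)]
\item For all $T>0$, $\e\in(0,1)$ and $q\in\mathbb N$ there is $k\ge0$, the restriction to $\Sigma$ of a $C_c^\infty$ function, such that
\[
d(f_0+k,f_0)+\|k\|_{C^q}\le\e
\]
and $f_0+k$ launches a strong solution on $[0,T]$. On $[0,T]\times I$ it satisfies $\rho\le\exp(C\e^{-3})$, where $C=C(f_0,T)$.
\item The datum $f_0$ itself launches a strong solution on a maximal interval $[0,T^*)$ with $T^*>0$. If $T^*<\infty$, then $\rho$ and $\rho\theta$ are bounded away from zero on $[0,T^*)\times I$, and
\[
\limsup_{t\uparrow T^*}\int_I\frac\rho\theta\dd x=\infty.
\]
In particular, breakdown requires the infimum of the temperature to be zero.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove that $T^*=\infty$ for every tame datum, nor that uniqueness holds for every datum in $\calX$. The perturbation $k$ is small in energy, in entropy and in $C^q$, but we claim no smallness for its moments of order above two. Diffuse reflection and higher space dimensions are not treated.
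\end{remark}

\subsection{Main ideas of the proof}

\subsubsection{Entropy production by fast particles}
When particles with a very large transverse velocity and energy density $e_*$ cross a cold gas, they produce entropy at a rate of order $e_*\rho/\theta$. A bundle of such particles with energy $\e$ can be placed in the datum so that it focuses on a given space-time square $S$ of side $r$. We show that a fixed fraction of it arrives without colliding. The bundle therefore produces entropy of order at least
\[
\frac\e r\iint_S\frac\rho\theta\dd x\dd t.
\]

\subsubsection{Selection by a fixed point}
We distribute the energy $\e$ among the bundles of finitely many squares, with weights $p_i$. The $H$-theorem bounds the $p$-average of the quantities $r_i^{-1}\iint_{S_i}\rho/\theta$ by $C/\e$. These quantities depend on $p$ in a way that we cannot compute, but they depend on it continuously. Brouwer's theorem, used as in Nash's proof of the existence of equilibria \cite{Nas51}, gives weights for which the average equals the maximum. The bound then holds on all the squares at once, however many there are.

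\subsubsection{From the Morrey bound to the density}
We apply this selection with the collision frequency truncated at a level $R$. We then show that a Morrey constant of size $(\log R)^{1/3}$ forces $\rho\le R$, so that the truncation is never active. The combination of dispersion, entropy and an interaction estimate follows the approach of Biryuk, Craig and Panferov \cite{BCP06}. The new step is a bound, polynomial in $\log R$, for $\iint\rho^2/\theta$. It controls the cold collisions, which the interaction estimate does not see.

\subsubsection{Stability and category}
A strong solution is stable among all solutions, by an $L^1$ argument modelled on that of Lions for the Boltzmann equation \cite{Lio94}. We show that the $L^\infty$ bound and the lower bound on the temperature are stable too. This allows us to iterate the construction in time and to apply the Baire scheme of \cite{LMP,Gal26}.

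\medskip
Section \ref{sec:basic} contains the estimates that are uniform in the truncation. The density bound is proved in Section \ref{sec:density}, and the perturbation is selected in Section \ref{sec:select}. Section \ref{sec:stab} treats stability, and Section \ref{sec:main} proves the three theorems. The appendices cover the truncated problem and smoothness.

\section{Uniform estimates for truncated collision frequencies}\label{sec:basic}

\subsection{Notation and approximate solutions}

We often write $w$ for $v_1$ and $M$ for $M[f]$. Under \textbf{(Per)}, functions of $x$ are lifted periodically to $\R$. Set
\[
a:=(1+|u|^2+3\theta)^{1/2},\qquad e:=\rho a^2=\int\la v\ra^2f\dd v,\qquad U:=\int(1,v,|v|^2)f\dd v.
\]
Where $\rho>0$, the vector $U$ lies in the open convex set
\[
\calU:=\{(U_0,U',U_4):U_0>0,\ U_4>|U'|^2/U_0\},
\]
and $M$ is a smooth function of $U$. A solution on $[0,T]$ is strong exactly when $U$ stays in a compact subset of $\calU$ on $[0,T]\times I$. Chebyshev's inequality gives
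\begin{equation}\label{eq:cheb}
\rho\le2\int_{|v-u|\le\sqrt{6\theta}}f\dd v\le C\theta^{3/2}\sup_vf.
\end{equation}

For $L\in(0,\infty]$, the equation \emph{of level $L$} is
\begin{equation}\label{eq:trunc}
\p_tf+v_1\p_xf=\nu(M-f),\qquad\nu:=\one_I\min\{\rho,L\}.
\end{equation}
Definition \ref{def:sol} applies to it unchanged. Its solutions satisfy
\begin{equation}\label{eq:mild}
f(t,x,v)=e^{-\tau_t}f_0(x-tv_1,v)+\int_0^te^{-\tau_s}(\nu M)(t-s,x-sv_1,v)\dd s,
\end{equation}
where
\[
\tau_s=\tau_s(t,x,v_1):=\int_0^s\nu(t-\sigma,x-\sigma v_1)\dd\sigma.
\]
For a strong solution the collision term is bounded in $L^1_2$. Hence $f\in C([0,T];L^1_2)$, the local laws for mass and momentum hold in $\Omega$, and $\|f(t)\|=\|f_0\|$.

The following lemma is proved in Appendix \ref{app:trunc}.

\begin{lemma}\label{lem:trunc}
Let $L,T<\infty$. Every tame datum launches a strong solution of \eqref{eq:trunc} on $[0,T]$. On a set of data with common tameness constants, $U$ stays in one compact subset of $\calU$, and the solution map is Lipschitz from $L^1_2$ to $C([0,T];L^1_2)$.
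\end{lemma}

Given $T,K_0\ge1$, we consider the conditions
\begin{gather}
\|f_0\|+\iint f_0|\log f_0|\dd x\dd v\le K_0,\tag{A1}\label{A1}\\
f_0(x-tv_1,v)\ge1/K_0\qquad(0\le t\le T,\ x\in I,\ |v|\le2),\tag{A2}\label{A2}\\
\int\sup_xf_0(x,v)\dd v\le K_0.\tag{A3}\label{A3}
\end{gather}
A tame datum satisfies them for every $T$ with some $K_0$. In Sections \ref{sec:basic}--\ref{sec:select}, positive constants $c,C$ depend only on $T$ and $K_0$. They do not depend on $L$ or on the tameness constants.

\subsection{Entropy and interaction estimates}

Put $D:=\int(f-M)\log(f/M)\dd v\ge0$.

\begin{lemma}\label{lem:basic}
Let $f$ be a strong solution of \eqref{eq:trunc} on $[0,T']$, $T'\le T$, whose datum is tame and satisfies \eqref{A1}. Then
\begin{equation}\label{eq:ent}
\sup_{t\le T'}\int_\Omega(e+\rho\log^+\rho)\dd x+\int_0^{T'}\!\!\int_I\nu D\dd x\dd t\le C,
\end{equation}
and, for every $\vartheta>0$,
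\begin{equation}\label{eq:warm}
\int_0^{T'}\!\!\int_I\nu\rho\,\one_{\{\theta\ge\vartheta\}}\dd x\dd t\le C(1+\vartheta^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
The bound on $e$ follows from conservation of mass and energy. By \eqref{eq:mild}, $f$ lies between two Gaussians in $v$ when $x\in I$. We may therefore differentiate $f\log f$ along characteristics and integrate. Let $\Sigma_T$ be the set of initial points of the rays that meet $I$ before time $T$, and let $f^\sharp(t,x,v)=f(t,x+tv_1,v)$. Since $\log M$ is a collision invariant,
\[
\iint_{\Sigma_T}f^\sharp\log f^\sharp\,(t)\dd x\dd v+\int_0^t\!\!\int_I\nu D\dd x\dd s=\iint_{\Sigma_T}f_0\log f_0\dd x\dd v.
\]
The section of $\Sigma_T$ at velocity $v$ has length at most $1+T|v_1|$, and $-y\log y\le|v|^2y+e^{-|v|^2}$ for $y\ge0$. Thus the negative part of the first integral is bounded. Off $\Sigma_T$ we have $f^\sharp=f_0$. This bounds the dissipation and $\iint f\log^+f$. Jensen's inequality with respect to the standard Gaussian gives $\rho\log\rho\le\int f\log^+f\dd v+Ce$, and \eqref{eq:ent} follows.

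Next we recall the Bony estimate; compare \cite[Proposition 2.1]{CS26}. Let
\[
j=\int v_1f\dd v,\qquad e_1=\int v_1^2f\dd v,\qquad\rho\theta_1=\int(v_1-u_1)^2f\dd v.
\]
Let $\zeta$ be an even nonnegative mollifier. Choose $\kappa$ on $\Omega$ with $|\kappa|\le1$, such that $\kappa'=\zeta*\zeta$ under \textbf{(In)} and $\kappa'=\zeta*\zeta-1$ under \textbf{(Per)}. The conservation laws give
\[
\frac{\mathrm d}{\mathrm dt}\iint\kappa(x-y)j(x)\rho(y)\dd x\dd y=\iint\kappa'(x-y)\big[e_1(x)\rho(y)-j(x)j(y)\big]\dd x\dd y.
\]
Hence the nonnegative function $(\zeta*e_1)(\zeta*\rho)-(\zeta*j)^2$ has space-time integral at most $C$. Fatou's lemma yields $\iint\rho^2\theta_1\dd x\dd t\le C$.

As in \cite{Zhu26}, the dissipation lets us pass from one velocity component to all three. Suppose that $\theta_1\le\theta/100$. Then the strip $|v_1-u_1|\le\sqrt\theta/5$ carries at least $3/4$ of the mass of $f$ and at most $1/4$ of the mass of $M$. So $\int|f-M|\dd v\ge\rho$, and
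\[
D\ge\int\frac{2(f-M)^2}{f+M}\dd v\ge\frac1\rho\Big(\int|f-M|\dd v\Big)^2\ge\rho.
\]
In all cases, then, $\nu\rho\one_{\{\theta\ge\vartheta\}}\le\nu D+100\vartheta^{-1}\rho^2\theta_1$. This proves \eqref{eq:warm}.
\end{proof}

\subsection{The optical depth}

The entropy bounds the mass of an interval of length $s$ only by $C/|\log s|$, which is not integrable against $\mathrm ds/s$. We avoid this divergence by comparing all scales at one time.

\begin{lemma}\label{lem:depth}
Under the assumptions of Lemma \ref{lem:basic},
\begin{equation}\label{eq:depth}
\int_{-1}^1e^{-\tau_t(t,x,w)}\dd w\ge c\qquad\text{on }[0,T']\times I.
\end{equation}
If \eqref{A2} also holds, then $\rho\ge c$ and $\rho\theta\ge c$ on $[0,T']\times I$.
\end{lemma}

\begin{proof}
We have
\[
\int_{-1}^1\tau_t\dd w\le\int_0^t\int_{|y-x|\le s}\rho(t-s,y)\dd y\,\frac{\mathrm ds}s.
\]
The range $s\ge1/16$ contributes at most $C$. Fix a smooth $\chi$ with $\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$. For $s<1/16$, test the continuity equation with $\chi((y-x)/\sqrt s)$ between the times $t-s$ and $t$. Since $\int|j|\dd y\le C$, we get
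\[
\int_{|y-x|\le s}\rho(t-s,y)\dd y\le\int_{|y-x|\le2\sqrt s}\rho(t,y)\dd y+C\sqrt s.
\]
By Fubini's theorem and Young's inequality, this range contributes at most
\[
C+2\int_{|y-x|\le1/2}\rho(t,y)\log\frac1{|y-x|}\dd y\le C+4\int_{|y-x|\le1/2}\big(\rho\log^+\rho+|y-x|^{-1/2}\big)\dd y\le C.
\]
Jensen's inequality gives \eqref{eq:depth}.

Under \eqref{A2}, formula \eqref{eq:mild} gives $f\ge e^{-\tau_t}/K_0$ for $|v_1|,|\ov v|\le1$. Integrate this against $1$ and against $|\ov v-\ov u|^2$. Since $\int_{|\ov v|\le1}|\ov v-\ov u|^2\dd\ov v\ge\pi/2$ for every $\ov u$, both lower bounds follow.
\end{proof}

\subsection{Two Gaussian bounds}

For $x\in I$, $w\in\R$ and $A\ge1$, set
\[
z:=\frac{w-u_1}{\sqrt\theta},\qquad G(t,x,w):=\int M\dd\ov v=\frac{\rho}{\sqrt{2\pi\theta}}e^{-z^2/2},\qquad\omega_A(w):=\frac1{1+w^2/A^2}.
\]
Since $1+w^2/a^2\le3+z^2$, we have
\begin{equation}\label{eq:G1}
e^{-z^2/4}\le C\omega_a(w),\qquad G\le C\rho\,\theta^{-1/2}\omega_a(w).
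\end{equation}
Let $H=H(t,x)\ge0$ be periodic under \textbf{(Per)} and zero outside $I$ under \textbf{(In)}. Then, for $s>0$,
\begin{equation}\label{eq:G2}
\int_\R\big(He^{-z^2/4}\big)(t,x\pm sw,w)\dd w\le C\int_IH\big(s^{-1}+\sqrt\theta\big)(t,y)\dd y.
\end{equation}
To see this, substitute $y=x\pm sw$. In the periodic case, sum over the periods using
\[
\sum_{n\in\mathbb Z}\gamma\Big(\frac{y+n}s\Big)\le\sup\gamma+s\int_\R\gamma,
\]
which holds for every nonnegative unimodal $\gamma$. The bound \eqref{eq:G2} also holds when $u_1$ and $\theta$ are replaced by constants.

\section{A conditional bound for the density}\label{sec:density}

A \emph{dyadic square} is a set $[jr,(j+1)r]\times[lr,(l+1)r]$ in the $(t,x)$-plane, where $j,l\in\mathbb Z$ and $r\in\{1,\frac12,\frac14,\dots\}$. For a solution on $[0,T']$, we set $\nu/\theta=0$ outside $[0,T']\times I$.

\begin{proposition}\label{prop:density}
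There is $R_0=R_0(T,K_0)$ with the following property. Let $R_0\le R<\infty$ and $L\in[R,\infty]$. Let $f$ be a strong solution of \eqref{eq:trunc} on $[0,T']$, $T'\le T$, whose datum is tame and satisfies \eqref{A1}--\eqref{A3}. Assume that
\begin{equation}\label{eq:morrey}
\iint_S\frac\nu\theta\dd x\dd t\le(\log R)^{1/3}\,r\qquad\text{for every dyadic square $S$ of side }r\ge R^{-4}.
\end{equation}
Then $\rho\le R$ on $[0,T']\times I$. In particular, $f$ solves \eqref{eq:bgk}.
\end{proposition}

\begin{proof}
Write $\ell=\log R$, $\Lambda=\ell^{1/3}$ and $\delta=R^{-4}$. Suppose that $\rho\le R$ on $Z:=(0,t_0)\times I$, where $0\le t_0\le T'$. In Steps 1--5 we replace $\rho$, $e$, $G$ and $F:=\rho/\theta$ by zero outside $Z$. We claim that
\begin{equation}\label{eq:claim}
P(t,x):=\int_0^T\!\!\int_\R(\rho G)(t-s,x-sw,w)\dd w\dd s\le\frac R2\qquad\text{for all }(t,x).
\end{equation}

\medskip\noindent\emph{Step 1. The Morrey bound on cones.}
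On $Z$ we have $\nu=\rho$. By \eqref{eq:morrey} and a covering, the integral of $F$ over any square of side $r\in[\delta,T]$ is at most $C\Lambda r$. Substitute $y=x\pm sw$ and cut the strip $r\le s\le2r$ into squares of side $r$. For $A\ge1$ and $\delta\le r\le T$ this gives
\begin{equation}\label{eq:cone}
\int_r^{2r}\!\!\int_\R F(t\pm s,x\pm sw)\,\omega_A(w)\dd w\dd s\le C\Lambda\sum_{j\ge0}\omega_A(j/2)\le C\Lambda A.
\end{equation}
The interval $[\delta,T]$ is covered by at most $C\ell$ such ranges $[r,2r]$.

\medskip\noindent\emph{Step 2. Very short flights.}
Lemma \ref{lem:depth} gives $\theta\ge c/R$ on $Z$. By \eqref{eq:G1}, $G\le CR^{1/2}\min\{R,e/w^2\}$. For $s\le1$ and $A=s^{-1/3}$, a dyadic decomposition in $w$ and the energy bound give
\[
\int_{|w|>A}e(t-s,x-sw)\,w^{-2}\dd w\le C\big(s^{-1}A^{-2}+A^{-1}\big)\le Cs^{-1/3}.
\]
So the inner integral in \eqref{eq:claim} is at most $CR^{5/2}s^{-1/3}$. The range $s\le\delta$ contributes at most $CR^{5/2}\delta^{2/3}=CR^{-1/6}$ to $P$. Let $P_\delta$ be the contribution of $s\ge\delta$. By \eqref{eq:mild} and \eqref{A3},
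\begin{equation}\label{eq:rhoP}
\rho\le C+P_\delta\qquad\text{on }Z.
\end{equation}

\medskip\noindent\emph{Step 3. Counting the cold collisions.}
The integrals
\[
N=\iint_Z\rho^2,\qquad B=\iint_Z\frac{\rho^2}{\sqrt\theta},\qquad X=\iint_Z\rho^2a^2,\qquad Y=\iint_Z\frac{\rho^2}\theta
\]
are finite because $f$ is strong. For $H\ge0$ vanishing outside $Z$, Fubini's theorem gives
\[
\iint_ZHP_\delta=\iint_Z\rho(t,x)\Big[\int_\delta^T\!\!\int_\R G(t,x,w)H(t+s,x+sw)\dd w\dd s\Big]\dd x\dd t.
\]
For $H=e$, the bracket is at most $C\rho(\ell\theta^{-1/2}+1)$, by \eqref{eq:G2} with constant parameters and the energy bound. For $H=F$, it is at most $C\Lambda\ell\rho a\theta^{-1/2}$, by \eqref{eq:G1} and \eqref{eq:cone}. We multiply \eqref{eq:rhoP} by $e$ and by $F$ in turn and integrate. Using Cauchy--Schwarz in the second case, we obtain
\[
X\le C(1+N+\ell B),\qquad Y\le C\Lambda+C\Lambda\ell\sqrt{XY}.
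\]
On the other hand, \eqref{eq:warm} gives $N\le C(1+\vartheta^{-1})+\vartheta Y$ for every $\vartheta>0$. Therefore
\[
N\le C(1+Y)^{1/2},\qquad B\le\sqrt{NY}\le C(1+Y)^{3/4},\qquad X\le C\ell(1+Y)^{3/4}.
\]
It follows that $1+Y\le C\Lambda\ell^{3/2}(1+Y)^{7/8}$. Hence $1+Y\le C\ell^{16}$ and
\begin{equation}\label{eq:NB}
N+B\le C\ell^{12}.
\end{equation}

\medskip\noindent\emph{Step 4. Sources of small mass.}
Let $0<m\le1$, and let $E\subset Z$ satisfy $\int_I\rho\one_E\dd x\le Cm$ for almost every time. We show that
\begin{equation}\label{eq:small}
\int_r^{2r}\!\!\int_\R(\one_EG)(t-s,x-sw,w)\dd w\dd s\le C\Lambda^{1/2}m^{1/4}\qquad(\delta\le r\le T).
\end{equation}
By \eqref{eq:G2}, the part of $E$ where $\theta\ge1$ contributes at most $Cm$. On the rest we use
\[
G\le(F\omega_A)^{1/2}\big(\rho\,\omega_A^{-1}e^{-z^2}\big)^{1/2},\qquad\rho\,\omega_A^{-1}e^{-z^2}\le C\rho\,(1+a^2/A^2)\,e^{-z^2/4}.
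\]
By Cauchy--Schwarz, \eqref{eq:cone}, \eqref{eq:G2} and the energy bound, this part contributes at most
\[
C(\Lambda A)^{1/2}(m+A^{-2})^{1/2}.
\]
The choice $A=m^{-1/2}$ proves \eqref{eq:small}.

\medskip\noindent\emph{Step 5. Proof of the claim.}
Set $s_0=\ell^{-9}/R$ and $s_1=\ell^{13}/R$, so that $\delta<s_0<s_1<1$ for large $R$. By \eqref{eq:G2} and \eqref{eq:NB}, the range $s\ge s_1$ contributes at most
\[
C(B/s_1+N)\le CR/\ell
\]
to $P$. For $\delta\le s\le s_1$ we classify the source points $(t-s,x-sw)$ as follows.
\begin{enumerate}[label=(\alph*)]
\item The set $\{a>\ell^3\}$ has mass at most $C\ell^{-6}$ at each time. By \eqref{eq:small} and $\rho\le R$, it contributes at most
\[
CR\,\ell\,\Lambda^{1/2}\ell^{-3/2}=CR\,\ell^{-1/3}.
\]
\item On $\{a\le\ell^3,\ \theta<\ell^{-10}\}$ we have $G\le C\ell^{-5}F\omega_{\ell^3}$. By \eqref{eq:cone}, this set contributes at most
\[
CR\,\ell\,\ell^{-5}\Lambda\,\ell^3=CR\,\ell^{-2/3}.
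\]
\item At all other points $\rho G\le C\ell^5\rho^2\omega_{\ell^3}$, and $\int\omega_{\ell^3}\dd w=\pi\ell^3$. Those with $s\le s_0$ contribute at most $CR^2\ell^8s_0=CR/\ell$. Those with $\rho\le\sqrt R$ contribute at most $CR\ell^8s_1=C\ell^{21}$.
\item The remaining points have $\rho>\sqrt R$ and $s_0\le s\le s_1$. By \eqref{eq:ent}, the set $\{\rho>\sqrt R\}$ has mass at most $C/\ell$ at each time. The interval $[s_0,s_1]$ is covered by $C\log\ell$ dyadic ranges. By \eqref{eq:small}, these points contribute at most
\[
CR(\log\ell)\Lambda^{1/2}\ell^{-1/4}=CR\,\ell^{-1/12}\log\ell.
\]
\end{enumerate}
Each contribution is $o(R)$ as $R\to\infty$. This proves \eqref{eq:claim} for $R\ge R_0(T,K_0)$.

\medskip\noindent\emph{Step 6. Continuation.}
Since $f$ is strong, $\nu M$ is bounded by a fixed Gaussian in $v$ on $[0,T']\times I$. So there is $h>0$, depending on $f$ but not on $t_0$, such that the collisions in $[t_0,t_0+h]$ contribute at most $1$ to the density in \eqref{eq:mild}. For $t\le\min\{t_0+h,T'\}$ and $x\in I$, the density of $f$ is then at most $K_0+R/2+1\le R$. Starting from $t_0=0$, we reach $T'$ in finitely many steps.
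\end{proof}

\section{Selection of the perturbation}\label{sec:select}

Let $S_1,\dots,S_n$ be dyadic squares in $\{t\ge0\}$, with sides $r_i$ and lower left corners $(t_i,x_i)$. With $\chi$ as in the proof of Lemma \ref{lem:depth}, define
\begin{equation}\label{eq:phi}
\phi_i(x,w):=\frac1{r_i}\,\chi\Big(\frac{x+t_iw-x_i}{2r_i}\Big)\chi(w),
\end{equation}
summed over the integer translates in $x$ under \textbf{(Per)}. Then $\iint\phi_i\dd x\dd w\le32$, and
\begin{equation}\label{eq:focus}
\phi_i(x-tw,w)\ge1/r_i\qquad\text{for }(t,x)\in S_i,\ |w|\le1.
\end{equation}
Fix an even function $0\le\psi\in C_c^\infty(\R^2)$, supported in $\{1\le|\ov v|\le2\}$, with $\int\psi=1$. For $\e\in(0,1)$, $W\ge3$, and $p$ in the simplex $\Delta=\{p\in\R^n:p_i\ge0,\ \sum p_i=1\}$, set
\begin{equation}\label{eq:k}
k_p(x,v):=\frac\e{400}\sum_{i=1}^np_i\,\phi_i(x,v_1)\,W^{-4}\psi(\ov v/W)\qquad\text{on }\Sigma.
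\end{equation}

\begin{proposition}\label{prop:select}
Let $f_0$ be tame and satisfy \eqref{A1}--\eqref{A3}. Let $L<\infty$, $\e\in(0,1)$, $q\in\mathbb N$ and $S_1,\dots,S_n$ be given. Then there are $W$ and $p$ such that $k=k_p$ satisfies
\begin{equation}\label{eq:ksmall}
d(f_0+k,f_0)+\|k\|_{C^q}+\int\sup_xk\dd v\le\e,
\end{equation}
and the solution of level $L$ on $[0,T]$ with datum $f_0+k$, given by Lemma \ref{lem:trunc}, satisfies
\begin{equation}\label{eq:select}
\iint_{S_i}\frac\nu\theta\dd x\dd t\le\frac C\e\,r_i\qquad(i=1,\dots,n).
\end{equation}
The constant $C$ depends only on $T$ and $K_0$.
\end{proposition}

\begin{proof}
\emph{Step 1. Choice of $W$.}
For every $p$ we have
\[
\|k_p\|\le\frac{32\e}{400}\cdot\frac{5+4W^2}{W^2}\le\frac\e2.
\]
With the squares fixed, $\|k_p\|_{C^q}=O(W^{-4})$ uniformly in $p$. The support of $k_p$ is bounded in $(x,v_1)$ and lies in $|\ov v|\le2W$. Also, for $0\le k\le1$,
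\[
|(f_0+k)\log(f_0+k)-f_0\log f_0|\le k\big(1+|\log k|+\log(1+f_0)\big).
\]
So all the other terms in \eqref{eq:ksmall} are $O(W^{-2}\log W)$. Fix $W$ so large that \eqref{eq:ksmall} holds for every $p\in\Delta$ and $Le^{-W^2/8}\le1$.

The data $f_0+k_p$ are tame with common constants, and they satisfy \eqref{A1}--\eqref{A3} with $K_0+1$. For the corresponding solutions define
\[
J_i(p):=\frac1{r_i}\iint_{S_i\cap([0,T]\times I)}\nu\Big(\frac1\theta-1\Big)_+\dd x\dd t.
\]
The integrand is a locally Lipschitz function of $U\in\calU$. By Lemma \ref{lem:trunc}, each $J_i$ is continuous on $\Delta$.

\medskip\noindent\emph{Step 2. The entropy bounds the average.}
We show that
\begin{equation}\label{eq:budget}
\ov J(p):=\sum_ip_iJ_i(p)\le\frac C\e\qquad\text{for every }p\in\Delta.
\end{equation}
Let $(t,x)\in[0,T]\times I$. By \eqref{eq:mild}, $f\ge e^{-\tau_t}k_p(x-tv_1,v)$. On the support of $k_p$, the condition $\ov v\cdot\ov u\le0$ implies $|v-u|\ge W$. Since $\psi$ is even, this condition holds for at least half of its mass. Thus \eqref{eq:focus} and \eqref{eq:depth} give
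\begin{equation}\label{eq:far}
\int_{|v-u|\ge W}f\dd v\ge\frac{c\,\e}{W^2}\sum_i\frac{p_i}{r_i}\one_{S_i}(t,x).
\end{equation}
The Maxwellian has very little mass on the same set:
\[
\int_{|v-u|\ge W}M\dd v\le e^{-W^2/4\theta}\int Me^{|v-u|^2/4\theta}\dd v\le3\rho\,e^{-W^2/4\theta}.
\]
For every real $\varphi$, convexity gives
\[
(f-M)\log\frac fM\ge f\log\frac fM-f+M\ge\varphi f-e^\varphi M.
\]
Take $\varphi=W^2/8\theta$ and integrate over $|v-u|\ge W$. Where $\theta\le1$ we obtain
\[
D\ge\frac{c\,\e}\theta\sum_i\frac{p_i}{r_i}\one_{S_i}-3\rho\,e^{-W^2/8}.
\]
Multiply by $\nu$ and integrate over $\{\theta\le1\}$. Since $\nu\le L$, estimate \eqref{eq:ent} gives
\[
c\,\e\,\ov J(p)\le C+CLe^{-W^2/8}\le C,
\]
which is \eqref{eq:budget}.

\medskip\noindent\emph{Step 3. The average equals the maximum at a fixed point.}
Let $b_i(p):=(J_i(p)-\ov J(p))_+$. The map
\[
p\longmapsto\Big(\frac{p_i+b_i(p)}{1+\sum_jb_j(p)}\Big)_{i=1}^n
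\]
is continuous from $\Delta$ to $\Delta$. By Brouwer's theorem it has a fixed point $p$, at which $p_i\sum_jb_j=b_i$ for every $i$. Some index has $p_i>0$ and $J_i\le\ov J$. For this index $b_i=0$, and hence $\sum_jb_j=0$. Therefore $J_i(p)\le\ov J(p)\le C/\e$ for all $i$.

Finally, $\nu/\theta\le\nu(1/\theta-1)_++\rho$ and $\iint_{S_i}\rho\le Cr_i$. This gives \eqref{eq:select}.
\end{proof}

\section{Stability near a strong solution}\label{sec:stab}

In this section $g$ is a strong solution of \eqref{eq:bgk} on $[0,T]$, and the level $L$ satisfies
\[
\sup_{[0,T]\times I}\rho_g\le L\le\infty.
\]
Constants may depend on $g$ and $T$, but not on $L$.

\subsection{Stability in the energy norm}

\begin{lemma}\label{lem:ws}
Every solution $f$ of level $L$ on $[0,T]$ satisfies
\[
\sup_{t\le T}\|f(t)-g(t)\|\le C_g\|f_0-g_0\|.
\]
Here $C_g\ge1$ depends only on $T$ and on a compact subset of $\calU$ containing the values of $U_g$.
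\end{lemma}

\begin{proof}
In $I$ we have $|\nu_f-\rho_g|\le|\rho_f-\rho_g|$. Along almost every characteristic,
\[
\frac{\mathrm d}{\mathrm dt}(g-f)_+\le\one_I\Big[\big(\rho_gM[g]-\nu_fM[f]\big)_++|\rho_f-\rho_g|\,g\Big],
\]
because $\nu_ff\le\nu_fg$ on $\{g>f\}$.

Choose $\sigma>0$ so that the $\sigma$-neighbourhood of the compact set is relatively compact in $\calU$. If $|U_f-U_g|\le\sigma$, the smooth dependence of $M$ on $U$ gives
\[
\int\la v\ra^2\big(\rho_gM[g]-\nu_fM[f]\big)_+\dd v\le C|U_f-U_g|.
\]
If $|U_f-U_g|>\sigma$, the same bound holds because the left side is at most $\rho_ge_g\le C$. Consequently
\[
\|(g-f)_+(t)\|\le\|(g_0-f_0)_+\|+C\int_0^t\|f-g\|\dd s.
\]
Now $\|f-g\|=\|f\|-\|g\|+2\|(g-f)_+\|$, while $\|f(t)\|\le\|f_0\|$ and $\|g(t)\|=\|g_0\|$. Hence
\[
\|f(t)-g(t)\|\le\|f_0-g_0\|+2C\int_0^t\|f-g\|\dd s,
\]
and Gr\"onwall's lemma applies.
\end{proof}

\subsection{Stability of the pointwise bounds}

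\begin{lemma}\label{lem:linf}
Assume that $g_0$ is tame. There are $\eta\in(0,1)$ and $K$ with the following property. If $f_0$ is tame and $d_\infty(f_0,g_0)\le\eta$, then any strong solution $f$ of level $L$ on $[0,T]$ with datum $f_0$ satisfies
\[
f\le K,\qquad\rho\ge1/K,\qquad\theta\ge1/K\qquad\text{for }(t,x)\in[0,T]\times I.
\]
\end{lemma}

\begin{proof}
For small $\eta$, conditions \eqref{A1} and \eqref{A2} hold uniformly. So $\rho\ge c$ by Lemma \ref{lem:depth}. Put
\[
\beta_f:=\sup_vM[f],\qquad K_1:=1+\|g_0\|_{L^\infty}+\sup_{[0,T]\times I}\beta_g,\qquad K_2:=15(K_1+1).
\]
Let $E:=\{(t,x)\in[0,T]\times I:\beta_f>K_1\}$. On $E$ the difference $|U_f-U_g|$ is bounded below, so $e\le C|U_f-U_g|$ there. By Lemma \ref{lem:ws}, $\int e\one_E\dd x\le C\eta$ at each time.

Suppose that $f\le2K_2$ up to time $t_0$. On $[0,t_0]\times I$, inequality \eqref{eq:cheb} gives
\[
\beta_f\le C,\qquad\theta\ge c,\qquad\rho^{5/3}\le Ce.
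\]
Since $e^{-\tau_t}+\int_0^te^{-\tau_s}\nu\dd s=1$, formula \eqref{eq:mild} yields, for $t\le t_0$,
\[
f(t,x,v)\le K_1+C\int_0^t(\rho\one_E)(t-s,x-sv_1)\dd s.
\]
Let $V$ be the interval $|w-u_1(t,x)|\le\sqrt{6\theta(t,x)}$. Its length is at least $c$. By H\"older's inequality,
\[
\frac1{|V|}\int_V(\rho\one_E)(t-s,x-sw)\dd w\le\Big[\Big(\frac1{s|V|}+1\Big)\int_I(\rho^{5/3}\one_E)(t-s,y)\dd y\Big]^{3/5}\le C\eta^{3/5}s^{-3/5}.
\]
We insert these bounds in the first inequality of \eqref{eq:cheb}, enlarging the ball to a cube. For sufficiently small $\eta$ we get
\[
\beta_f\le2\Big(\frac{24}{2\pi}\Big)^{3/2}\big(K_1+C\eta^{3/5}\big)\le K_2.
\]
Then \eqref{eq:mild} gives $f\le K_2$ up to time $t_0$.

The gain term of a strong solution is bounded. Hence $f\le2K_2$ up to time $t_0+h$, with $h>0$ independent of $t_0$. By induction $f\le K_2$ on $[0,T]$. The lower bound on $\theta$ follows from \eqref{eq:cheb} and $\rho\ge c$.
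\end{proof}

\section{Proofs of the main results}\label{sec:main}

\subsection{Regularity on a finite interval}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
(i) We may assume $T\ge1$. Take $L=R=\exp(C_1\e^{-3})$. Apply Proposition \ref{prop:select} to all dyadic squares in $\{t\ge0\}$ of side at least $R^{-4}$ that meet $[0,T]\times I$. There are finitely many, counted modulo the period under \textbf{(Per)}. If $C_1=C_1(T,K_0)$ is large, then $R\ge R_0(T,K_0+1)$ and \eqref{eq:select} implies \eqref{eq:morrey}. By Proposition \ref{prop:density}, $\rho\le R$, and the truncated solution is a strong solution of \eqref{eq:bgk}.

(ii) Strong solutions are unique by Lemma \ref{lem:ws}, so the maximal time $T^*\in[0,\infty]$ is well defined. If it is finite, the lower bounds follow from Lemma \ref{lem:depth}.

Suppose that $T^*<\infty$ and that $\int_I\rho/\theta\dd x\le\Lambda_0$ for all $t<T^*$. This includes the case $T^*=0$. Put $T=T^*+1$ and choose $R\ge R_0$ with $(\log R)^{1/3}\ge\Lambda_0+1$. Proposition \ref{prop:density} with $L=\infty$ gives $\rho\le R$ for $t<T^*$. By Lemma \ref{lem:ws}, the solution agrees there with the strong solution of level $R$ on $[0,T]$. For the latter, $\nu/\theta$ is bounded, so \eqref{eq:morrey} holds for its restriction to $[0,T^*+h]$ if $h>0$ is small. By Proposition \ref{prop:density} it solves \eqref{eq:bgk} on this interval. This contradicts the definition of $T^*$.
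\end{proof}

Tame data are dense in $\calX$ and in $\calX^\infty$. Indeed, truncate $f_0$ at height $n$, restrict it to a ball of radius $n$, and add $\mu/n$. The entropies converge by dominated convergence, since $h(y):=y(1+|\log y|)$ is increasing and $h(y+y')\le4h(y)+4h(y')$. Under \textbf{(Per)}, mollifying the truncated part shows that tame Schwartz data are dense in $\calX$.

Let $\calR_n$ be the set of tame data that launch a strong solution on $[0,n]$. By Theorem \ref{thm:quant}(i),
\begin{equation}\label{eq:dense}
\calR_n\text{ is dense in }\calX\text{ and in }\calX^\infty\text{ for every }n\ge1.
\end{equation}

\subsection{Global strong solutions}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Uniqueness follows from Lemma \ref{lem:ws}. For density, fix a tame datum $b$ and $\e\in(0,1)$.

\medskip\noindent\emph{Step 1. Construction of the datum.}
We construct $f_0^n=b+k_1+\dots+k_n\in\calR_n$, with strong solutions $f^n$. Each $k_n$ has the form \eqref{eq:k}, with squares contained in $\{n-1\le t\le n\}$. It satisfies \eqref{eq:ksmall} with $q=n$ and a parameter $\e_n\le2^{-n}\e$. The proof of Theorem \ref{thm:quant}(i) provides $k_1$.

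Given $f_0^n$, let $\eta_n,K_n$ be the constants of Lemma \ref{lem:linf} for $f^n$ on $[0,n]$. Set
\[
\e_{n+1}:=2^{-n-1}\min\{\e,\eta_1,\dots,\eta_n\}.
\]
For a large $R\ge\sup_{[0,n]\times I}\rho_{f^n}$, apply Proposition \ref{prop:select} to $f_0^n$ with $T=n+1$ and $L=R$. Use the dyadic squares of side at least $R^{-4}$ that lie in $\{n\le t\le n+1\}$ and meet the slab. This gives $k_{n+1}$, and the bound \eqref{eq:select} on those squares.

On $[0,n]$, Lemma \ref{lem:linf} gives $\theta\ge1/K_n$ for the truncated solution. So $\iint_S\nu/\theta\le CK_nr$ on all earlier squares. None of these constants depends on $R$. For $R$ large, Proposition \ref{prop:density} applies and shows that $f_0^{n+1}\in\calR_{n+1}$.

The sequence $f_0^n$ converges in $\calX^\infty$ to a datum $f_0$ with $d_\infty(f_0,b)\le\e$.

\medskip\noindent\emph{Step 2. Uniform bounds.}
Fix $n$ and consider $f^m$ on $[0,n]$ for $m\ge n$. In this step constants do not depend on $m$. Since $d_\infty(f_0^m,f_0^n)\le\eta_n$, we have $\rho,\theta\ge1/K_n$. Conditions \eqref{A1}--\eqref{A3} hold uniformly by \eqref{eq:ksmall}. Proposition \ref{prop:density} with $L=\infty$ then gives $\rho\le C$.

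It remains to bound $\ov e:=\sup_{[0,n]\times I}e$, which is finite for each $m$. If $j\ge n+2$ and $t\le n$, every bundle in $k_j$ has $t_i-t\ge1$. A change of variables in \eqref{eq:phi} gives
\begin{equation}\label{eq:unfocused}
\int_{-2}^2\frac1{r_i}\,\chi\Big(\frac{x+(t_i-t)w-x_i}{2r_i}\Big)\dd w\le40,
\end{equation}
and this remains true after periodization. Hence $\int\la v\ra^2k_j(x-tv_1,v)\dd v\le C\e_j$. So the first term of \eqref{eq:mild} contributes at most $C$ to $e$.

For the second term, note that
\[
\int\la v\ra^2M\dd\ov v\le C\rho a^2\theta^{-1/2}e^{-z^2/4},\qquad a^2\le K_n\ov e.
\]
We integrate in $w$, once using \eqref{eq:G1} and once using \eqref{eq:G2}. The result is
\[
\ov e\le C+C\int_0^n\min\{\ov e^{\,3/2},s^{-1}\}\dd s\le C+C\log(2+\ov e).
\]
Thus $\ov e\le C$. The vectors $U_{f^m}$ therefore stay in one compact subset of $\calU$ on $[0,n]\times I$.

\medskip\noindent\emph{Step 3. The limit.}
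By Step 2, the constant of Lemma \ref{lem:ws} is uniform in $m$. So $(f^m)$ is a Cauchy sequence in $C([0,n];L^1_2)$. The collision operator is Lipschitz in $L^1_2$ on functions whose moments lie in a fixed compact subset of $\calU$. Hence the limit is a strong solution on $[0,n]$ with datum $f_0$, for every $n$. Under \textbf{(Per)} it is $C^\infty$ when $b$ is Schwartz, by Appendix \ref{app:smooth}.
\end{proof}

\subsection{Generic well-posedness}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We work in either $\calX$ or $\calX^\infty$. For $g_0\in\calR_n$, let $C_g$ and $\eta$ be given by Lemmas \ref{lem:ws} and \ref{lem:linf} on $[0,n]$. Let $B_n(g_0)$ be the open ball about $g_0$ of radius $\min\{\eta,1/(nC_g)\}$. By \eqref{eq:dense} and Baire's theorem,
\[
\bigcap_{n\ge1}\ \bigcup_{g_0\in\calR_n}B_n(g_0)
\]
is a dense $G_\delta$ set. We call it $\calG$ or $\calG^\infty$, according to the space.

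Let $f_0$ belong to it. Choose $g_0^n\in\calR_n$ with $f_0\in B_n(g_0^n)$, and let $g^n$ be the strong solutions. Then $g_0^n\to f_0$. By Lemma \ref{lem:ws}, any solution on $[0,n]$ whose datum is close enough to $f_0$ in $L^1_2$ stays within $1/n$ of $g^n$. This proves uniqueness. It also shows that $(g^m)$ is a Cauchy sequence in $C([0,T];L^1_2)$ for every $T$, and that its limit $f$ has property (ii). The conservation laws pass to the limit.

We check that $f$ is a solution. Write $\rho_m$ and $M_m$ for the density and Maxwellian of $g^m$. Along a subsequence, $g^m\to f$ and $U_{g^m}\to U_f$ almost everywhere. Hence $M_m\to M[f]$ almost everywhere on $\{\rho>0\}$. On $\{\rho=0\}$ we have $M_m\to0$ in $L^1$, and so almost everywhere after a further extraction. For $x\in I$ and $A>1$,
\[
\frac{\rho_m|M_m-g^m|}{1+g^m}\le A\rho_m+\frac1{\log A}\,\rho_m(g^m-M_m)\log\frac{g^m}{M_m}.
\]
By \eqref{eq:ent} and the $L^1$ convergence of $\rho_m$, the left side is uniformly integrable on bounded sets. Vitali's theorem lets us pass to the limit in the equation for $\log(1+g^m)$. For every $t$ and almost every $(x,v)$ we obtain
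\[
\log\big(1+f(t,x+tv_1,v)\big)=\log(1+f_0)+\int_0^t\Big(\frac{\one_I\rho\,(M[f]-f)}{1+f}\Big)(s,x+sv_1,v)\dd s.
\]
The right side defines an absolutely continuous representative, and the chain rule gives \eqref{eq:bgk}. This proves (i) and (ii).

Finally, let $f_0\in\calG^\infty$ and fix $n$. For large $m$ we have $g_0^m\in B_n(g_0^n)$. Lemma \ref{lem:linf} then bounds $g^m$, $1/\rho_m$ and $1/\theta_m$ on $[0,n]\times I$, uniformly in $m$. Estimate \eqref{eq:warm} bounds $\rho_m$ in $L^2((0,n)\times I)$. These bounds pass to the limit. The gain and loss terms both have velocity integral $\rho^2$, so they are integrable, and (iii) follows.
\end{proof}

\appendix

\section{The truncated problem}\label{app:trunc}

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
We use a cutoff in the moments, as in \cite[Appendix A]{CS26}. For $\xi\in C_c^\infty(\calU;[0,1])$, replace $\nu$ by $\nu_\xi=\xi(U)\nu$.

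The operator $Q(f)=\nu_\xi(M-f)$ is globally Lipschitz on the nonnegative cone of $L^1_2$. For the gain term this follows from the smoothness of $M$ on the support of $\xi$. For the loss term, $\nu_\xi$ is a bounded Lipschitz function of $U$, and $e$ is bounded wherever $\nu_\xi\ne0$. Since $Q(f)+Lf\ge0$, Picard iteration gives a nonnegative solution in $C([0,T];L^1_2)$, with Lipschitz dependence on the datum. The function $\la v\ra^6f$ is bounded, because $\la v\ra^6\nu_\xi M$ is.

Perthame and Pulvirenti \cite{PP93} proved that, for $q>5$ and $f\ge0$ on $\R^3$,
\[
\sup_v\la v\ra^qM[f]\le C_q\sup_v\la v\ra^qf.
\]
With Gr\"onwall's lemma this gives
\[
\sup_{x,v}\la v\ra^6f(t)\le e^{C_6LT}\sup_{x,v}\la v\ra^6f_0.
\]
Also $f\ge e^{-LT}f_0(x-tv_1,v)$. On $[0,T]\times I$ these inequalities bound $e$ from above and $\rho$ from below, and \eqref{eq:cheb} then bounds $\theta$ from below. So $U$ stays in a compact subset of $\calU$ that depends only on $L$, $T$ and the tameness constants. We choose $\xi=1$ on this set.
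\end{proof}

\section{Smoothness in the periodic case}\label{app:smooth}

Assume \textbf{(Per)}, and let the datum $b$ in the proof of Theorem \ref{thm:dense} be Schwartz. Write $\rho M=\mathcal M(U,v)$. This is a smooth function of $U\in\calU$ with values in the Schwartz class.

Each $f^m$ is smooth and rapidly decreasing. Indeed, its datum is Schwartz, and \eqref{eq:mild} bounds $\la v\ra^qf^m$ for every $q$. For $q\ge6$ the norm $\sup\la v\ra^q|\cdot|$ controls the moments $U$. Gr\"onwall's lemma in this norm bounds the difference quotients in $x$. The higher derivatives in $x$ follow by induction, since each differentiated equation is linear in its highest derivative. The equation then gives the derivatives in $t$, and \eqref{eq:mild} gives those in $v$.

We now bound the derivatives of $U_{f^m}$ on $[0,n]$, uniformly in $m$. Let
\[
U^{(l)}:=\int v_1^l\,(1,v,|v|^2)f^m\dd v,\qquad l\ge0,
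\]
and compute it from \eqref{eq:mild}. The collision integral, and the term coming from $b$ and the $k_j$ with $j\le n+1$, can be differentiated directly in $x$. A bundle of $k_j$ with $j\ge n+2$ contributes
\[
\e_jp_i\int\phi_i(x-tw,w)\,\pi_{j,l}(w)\,e^{-\tau_t(t,x,w)}\dd w,
\]
where $\pi_{j,l}$ is a vector polynomial of degree at most $l+2$ with uniformly bounded coefficients. Under this integral, $\p_x$ may be replaced by
\[
\p_x-(t_i-t)^{-1}\p_w.
\]
This operator annihilates the concentrated factor of $\phi_i(x-tw,w)$, and its coefficients are bounded because $t_i-t\ge1$. The derivatives of $\tau_s$ of order $q$ in $(x,w)$ are bounded by $C\int_0^t\|\p_x^q\rho\|_{L^\infty}\dd\sigma$. Using \eqref{eq:unfocused} and $\sum_j\e_j\le1$, we obtain
\[
\|\p_x^qU^{(l)}(t)\|_{L^\infty}\le C\Big(1+\int_0^t\|\p_x^qU^{(0)}(s)\|_{L^\infty}\dd s\Big).
\]
Here $C$ depends on $n$, $l$, $q$ and the bounds for the derivatives of $U^{(0)}$ of order below $q$, but not on $m$. Gr\"onwall's lemma with $l=0$ and induction on $q$ bound all derivatives in $x$ of all the $U^{(l)}$. The identities
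\[
\p_tU^{(l)}+\p_xU^{(l+1)}=\int v_1^l\,(1,v,|v|^2)\,\mathcal M(U^{(0)},v)\dd v-\rho\,U^{(l)}
\]
then bound the derivatives in $t$.

The limit $f$ therefore has smooth moments $U$. Its datum is smooth because $\|k_j\|_{C^j}\le2^{-j}$. By \eqref{eq:mild}, $f\in C^\infty([0,\infty)\times\Omega\times\R^3)$.

\end{document}
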